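\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\eo}{\mathfrak{o}}
\newcommand{\et}{\mathfrak{t}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vo}{\mathsf{o}}
\newcommand{\vp}{\mathsf{p}}
\newcommand{\vr}{\mathsf{r}}
\newcommand{\vs}{\mathsf{s}}
\DeclareMathOperator{\vertices}{Vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal rate of approximation for Harper operators]
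{The optimal rate of approximation of spectral density functions of
Harper operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider discrete magnetic Laplacians (DMLs) on a graph with a free
cocompact action of a discrete group. We show that the spectral density
function of a DML differs from the normalized eigenvalue counting function
of its restriction to any finite union of fundamental domains by
$O(\beta\log(1/\beta))$, where $\beta$ is the ratio of boundary to volume.
The estimate is uniform in the spectral parameter, and its constant is
independent of the group, the weight function and the valence. We also show
that the order $\beta\log(1/\beta)$ is optimal: it is attained along a
regular exhaustion by the ordinary Laplacian of one graph with a solvable
group action. The upper bound uses a random colouring of translates, and the
lower bound a signature computation for a recursively defined network.
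\end{abstract}
\maketitle

\section*{Introduction}

Let a countable group $\Gamma$ act freely on a locally finite graph $X$, with
a fundamental domain $\cF$ consisting of $a<\infty$ vertices. To each weakly
$\Gamma$-invariant weight function $\sigma$, Sunada \cite{Sun} associates a
Harper operator and a discrete magnetic Laplacian (DML) $\Delta_\sigma$. The
spectral density function $F$ of the DML is defined by a von Neumann trace,
and the question studied here is how well it can be computed from finite
matrices.

For a finite nonempty set $\Lambda\subset\Gamma$, let $X_\Lambda$ be the
subgraph induced on $\Lambda\cF$. Let $E_\Lambda(\lambda)$ be the number of
eigenvalues not exceeding $\lambda$ of the DML restricted to $X_\Lambda$, with
Dirichlet or Neumann boundary conditions, and let $b(\Lambda)$ be the number
of edges with exactly one endpoint in $X_\Lambda$. Put
\[
F_\Lambda(\lambda)=\frac{E_\Lambda(\lambda)}{\#\Lambda},\qquad
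\beta(\Lambda)=\frac{b(\Lambda)}{\#\vertices X_\Lambda}.
\]
A \emph{regular exhaustion} of a finitely generated amenable group is an
increasing F\o{}lner sequence $\Lambda_m$ with union $\Gamma$. Along such a
sequence $\beta(\Lambda_m)\to0$.

Mathai and Yates \cite{MY} proved that $F_{\Lambda_m}(\lambda)\to F(\lambda)$
for every $\lambda$ when $\sigma$ is rational. They conjectured the same for
all $\sigma$, and this was established by Mathai, Schick and Yates
\cite{MSY}. The convergence is in fact uniform in $\lambda$; see Lenz and
Veseli\'c \cite{LV}, and also Elek \cite{El}.

Error estimates have been obtained from Banach space valued ergodic theorems,
by Lenz, M\"uller and Veseli\'c for $\bbZ^d$ \cite{LMV}, by Lenz,
Schwarzenberger and Veseli\'c for groups with a F\o{}lner sequence of
symmetric monotiles \cite{LSV}, and by Pogorzelski and Schwarzenberger for
all amenable groups \cite{PS}. These are the results closest to ours, and
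they also apply to non-periodic operators, which we do not treat. They
proceed by tiling or quasi-tiling $\Lambda$ with much smaller F\o{}lner sets.
The error then involves the boundaries of the small sets, together with a
boundary of $\Lambda$ whose thickness is their diameter, so the resulting
rate depends on the F\o{}lner sets and the growth of $\Gamma$. Our first
result needs only the edge boundary of $\Lambda$ itself.

\begin{theorem}[Quantitative approximation theorem]\label{t:upper}
For every $\Gamma$, $X$ and $\sigma$ as above, and every finite nonempty
$\Lambda\subset\Gamma$, one has, with either boundary condition,
\begin{equation}\label{e:upper}
\sup_{\lambda\in\bbR}\,|F_\Lambda(\lambda)-F(\lambda)|
\le a\beta\Big(3+2\log\Big(1+\frac1\beta\Big)\Big),
\qquad \beta=\beta(\Lambda).
\end{equation}
The right hand side is read as $0$ when $\beta=0$.
\end{theorem}

The factor $a$ is the total mass of $dF$, so the estimate for the
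corresponding probability distributions has absolute constants. Amenability
is not assumed, and serves only to supply sets with small $\beta$.

It is natural to expect that the logarithm can be removed. A change of
boundary conditions moves $E_\Lambda$ by at most $b(\Lambda)$. The jumps of
$F$ are approximated with an error of the order of the boundary, by the
arguments of \cite{MSY} and \cite{LV}. When $\Lambda$ is one of the tiles
considered in \cite{LSV}, the whole error is of that order. Our second result
shows that in general the logarithm is necessary, even for one fixed operator
at one fixed $\lambda$, with no magnetic field.

\begin{theorem}[Optimality of the rate]\label{t:lower}
There exist a finitely generated solvable group $\Gamma$, a connected simple
graph $X$ on which $\Gamma$ acts freely with finite fundamental domain, a
regular exhaustion $\Lambda_m$ of $\Gamma$, and a constant $c>0$, such that
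for $\sigma\equiv1$ and either boundary condition,
\[
F(2)-F_{\Lambda_m}(2)\ \ge\ c\,\beta(\Lambda_m)\log\frac1{\beta(\Lambda_m)}>0
\qquad\text{for all }m.
\]
\end{theorem}

The two theorems determine the optimal rate in the setting of \cite{MY}, up
to a constant factor. We do not know whether the logarithm is needed for
$\Gamma=\bbZ^d$ with $d$ fixed.

The proof of Theorem \ref{t:upper}, in section \ref{s:upper}, uses all the
translates of $X_\Lambda$ at once. They cover every vertex exactly
$\#\Lambda$ times. We pack them into slightly more than $\#\Lambda$ copies of
$X$, allowing a translate to pass from one copy to another across a few
edges. The direct sum of the restricted DMLs then becomes a perturbation of
small rank of a multiple of the DML. The packing rule comes from the theory
of history-independent hashing: Lemma \ref{l:colour} is a version of the
analysis of the random-permutation algorithm given by Berger, Kuszmaul,
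Polak, Tidor and Wein \cite[\S2.1]{BKPTW}. The logarithm is known to be
necessary in that allocation problem \cite{LLYZ}, but this gives no lower
bound for spectra.

For Theorem \ref{t:lower} we build in section \ref{s:network} a symmetric
matrix whose indices are placed at vertices of a cube of dimension $n$. The
pattern is that of the diamond graphs used in the study of
$\ell_1$-embeddings, cf.\ \cite{GNRS}. A coordinate hyperplane and a
hyperplane of constant coordinate sum each cut only $n$ edges of this
network, yet the signatures of the pieces they cut off differ by
$\frac12n\log_2n$. A simplex has faces of both kinds, and their contributions
to the eigenvalue count fail to cancel. In section \ref{s:group} we realize
the networks of all sizes inside one operator. The idea of making a
lamplighter group carry out a computation, after a Fourier transform in the
lamps, is due to Austin \cite{Au} and Grabowski \cite{Gr}, following Dicks
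and Schick \cite{DS}. The last section applies Theorem \ref{t:upper} to
traces and Fuglede-Kadison determinants.

\section{The DML and its finite restrictions}

Each edge of $X$ is taken with both orientations, and $\eo(e)$ and $\et(e)$
denote the origin and terminus of an oriented edge $e$. A weight function
assigns to $e$ a number $\sigma(e)\in U(1)$, with
$\sigma(\overline e)=\overline{\sigma(e)}$. It is \emph{weakly
$\Gamma$-invariant} if there are functions $s_\gamma:\vertices X\to U(1)$,
$\gamma\in\Gamma$, with
$\sigma(\gamma e)=\sigma(e)s_\gamma(\et(e))\overline{s_\gamma(\eo(e))}$.
Writing $\mathcal O(v)$ for the valence of $v$, the DML on $l^2(X)$ is
\[
(\Delta_\sigma f)(v)=\mathcal O(v)f(v)-\sum_{\et(e)=v}\sigma(e)f(\eo(e)),
\]
the sum on the right being the Harper operator. It commutes with the unitary
magnetic translations $T_\gamma\delta_v=s_\gamma(v)\delta_{\gamma v}$.

We will use only the following two properties of $A=\Delta_\sigma$, which is
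bounded and self-adjoint.
\begin{enumerate}
\item[(A1)] $A$ commutes with unitaries of the form
$T_\gamma\delta_v=s_\gamma(v)\delta_{\gamma v}$, one for each
$\gamma\in\Gamma$.
\item[(A2)] The matrix coefficient $A(u,v)$ vanishes unless $u$ and $v$ are
equal or adjacent.
\end{enumerate}
Every operator of bounded propagation satisfies (A2) after finitely many
orbits of edges are added to $X$, so the operators of \cite{MSY} are
included.

Let $\chi_\lambda$ be the characteristic function of $(-\infty,\lambda]$. The
spectral density function of $A$ is
\[
F(\lambda)=\Tr_{\Gamma,\sigma}\chi_\lambda(A)
=\sum_{v\in\cF}\chi_\lambda(A)(v,v),
\]
and $0\le F\le a$. The Dirichlet restriction $A_\Lambda$ is the compression
of $A$ to $l^2(X_\Lambda)$. By (A1),
\begin{equation}\label{e:transl}
T_\gamma A_\Lambda T_\gamma^*=A_{\gamma\Lambda}.
\end{equation}
The Neumann restriction of the DML is the DML of the graph $X_\Lambda$.

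The following rank inequality is standard, cf.\ \cite[\S6]{BSV}.

\begin{lemma}\label{l:rank}
Let $\cM$ be a von Neumann algebra with a finite trace $\tau$. Let
$A,B\in\cM$ be self-adjoint, and let $P\in\cM$ be a projection with
$(A-B)(1-P)=0$. Then
$|\tau(\chi_\lambda(A))-\tau(\chi_\lambda(B))|\le\tau(P)$ for all $\lambda$.
\end{lemma}

\begin{proof}
A unit vector $\xi$ in the kernels of $1-\chi_\lambda(A)$, $\chi_\lambda(B)$
and $P$ would satisfy
$\lambda\ge\langle A\xi,\xi\rangle=\langle B\xi,\xi\rangle>\lambda$. Hence
the supremum of these three projections is $1$. As $\tau$ is subadditive on
suprema of projections,
$\tau(1)\le\tau(1-\chi_\lambda(A))+\tau(\chi_\lambda(B))+\tau(P)$. Now
exchange $A$ and $B$.
\end{proof}

The Dirichlet and Neumann restrictions differ only in at most $b(\Lambda)$
diagonal entries. By Lemma \ref{l:rank} for matrices,
\begin{equation}\label{e:DN}
\big|F_\Lambda^{\rm Dir}(\lambda)-F_\Lambda^{\rm Neu}(\lambda)\big|
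\le a\beta(\Lambda).
\end{equation}
From now on $E_\Lambda$ and $F_\Lambda$ refer to the Dirichlet restriction.

\section{Proof of the quantitative approximation theorem}\label{s:upper}

Fix a positive integer $k$, and call $1,\dots,k$ \emph{colours}. Give each
$g\in\Gamma$ a uniformly random time in $[0,1]$ and a uniformly random
ranking of the colours, all choices being independent. Let $\Omega$ be the
resulting probability space. The group acts on it by
$(\gamma\omega)_{\gamma g}=\omega_g$, preserving the measure, and almost
surely all the times are distinct.

For $I\subset\Gamma$ with $\#I\le k$, define a random injection
$c_I:I\to\{1,\dots,k\}$ as follows. Go through the elements of $I$ in order
of time, and let each take its highest ranked colour among those not yet
taken.

\begin{lemma}\label{l:colour}
Let $\#I=\#I'=N\le k$. The expected number of $g\in I$ for which either
$g\notin I'$ or $c_I(g)\ne c_{I'}(g)$ is at most
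\[
\#(I\setminus I')\Big(1+2\log\frac{k}{k-N+1}\Big).
\]
\end{lemma}

\begin{proof}
We first compare the procedures for a set $I_0$ with $\#I_0<N$ and for
$I_1=I_0\cup\{g_0\}$, where $g_0\notin I_0$. Condition on the times. The
procedures agree until $g_0$ is reached. Immediately afterwards, the set of
free colours is some $S$ for $I_1$, and is $S\cup\{s\}$ for $I_0$, with
$s\notin S$.

Suppose that the free sets have this form when a later element $g$ is
reached. If the favourite colour of $g$ in $S\cup\{s\}$ is not $s$, then $g$
takes the same colour in both procedures. Otherwise it takes $s$ in one and
an element of $S$ in the other. In either case the new free sets again have
the stated form. The ranking of $g$ is independent of the earlier rankings,
so the second case has conditional probability $1/(\#S+1)$. For the
successive elements $g$, the numbers $\#S+1$ are distinct integers in
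$[k-N+2,k]$, determined by the times. The expected number of $g\in I_0$ with
$c_{I_0}(g)\ne c_{I_1}(g)$ is therefore at most
\[
\sum_{i=k-N+2}^k\frac1i\le\log\frac{k}{k-N+1}.
\]
One passes from $I$ to $I\cap I'$ and then to $I'$ in $2\#(I\setminus I')$
steps of this kind, and the lemma follows.
\end{proof}

By \eqref{e:DN}, Theorem \ref{t:upper} is a consequence of the following
statement.

\begin{theorem}\label{t:general}
Let $A$ be a bounded self-adjoint operator satisfying {\rm(A1)} and
{\rm(A2)}, and let $\Lambda\subset\Gamma$ be finite and nonempty. Then for
all $\lambda\in\bbR$,
\[
|E_\Lambda(\lambda)-\#\Lambda\cdot F(\lambda)|
\le 2b(\Lambda)\Big(1+\log\Big(1+\frac1{\beta(\Lambda)}\Big)\Big),
\]
the right hand side being $0$ if $b(\Lambda)=0$.
\end{theorem}

\begin{proof}
Write $N=\#\Lambda$ and $b=b(\Lambda)$, and use $k=N+\lfloor b/a\rfloor$
colours. The space $l^2(X)\otimes\bbC^k$ has a basis indexed by the pairs
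$(v,i)$ of a vertex and a colour. Let $\cM$ be the von Neumann algebra of
essentially bounded measurable families $(R_\omega)_{\omega\in\Omega}$ of
operators on this space that satisfy
$R_{\gamma\omega}=(T_\gamma\otimes1)R_\omega(T_\gamma\otimes1)^*$ almost
surely for each $\gamma$. Put
\[
\tau(R)=\bbE\sum_{v\in\cF}\sum_{i=1}^kR_\omega\big((v,i),(v,i)\big).
\]
This is a finite trace, cf.\ \cite{LV}. Indeed, the function
\[
\phi(x,y)=\bbE\sum_{u\in x\cF,\,v\in y\cF}\ \sum_{i,i'}
\big|R_\omega\big((u,i),(v,i')\big)\big|^2
\]
on $\Gamma\times\Gamma$ satisfies $\phi(\gamma x,\gamma y)=\phi(x,y)$, so
$\tau(RR^*)=\sum_y\phi(1,y)=\sum_y\phi(y^{-1},1)=\tau(R^*R)$. The constant
family $A\otimes1$ belongs to $\cM$, and
\begin{equation}\label{e:trA}
\tau(\chi_\lambda(A\otimes1))=kF(\lambda).
\end{equation}

For a vertex $v$, let $I(v)=\{g\in\Gamma: v\in X_{g\Lambda}\}$. If
$v\in x\cF$, this is the set $x\Lambda^{-1}$, which has $N$ elements. Write
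$c_v=c_{I(v)}$, and call the pair $(v,i)$ \emph{vacant} if $i$ is not in the
image of $c_v$. There are $k-N$ vacant pairs over each vertex. For each
$g\in\Gamma$ define an isometry
\[
V_g:l^2(X_{g\Lambda})\to l^2(X)\otimes\bbC^k,\qquad
V_g\delta_v=\delta_{(v,c_v(g))}.
\]
Since every $c_v$ is injective, the ranges of the $V_g$ are mutually
orthogonal. The orthogonal complement of their sum is spanned by the vacant
pairs, and we let $P_0$ be the projection onto it. For $\mu\in\bbR$ put
\[
B_\mu=\mu P_0+\sum_{g\in\Gamma}V_gA_{g\Lambda}V_g^*.
\]
We have $I(\gamma v)=\gamma I(v)$ and
$c^{\gamma\omega}_{\gamma v}(\gamma g)=c^\omega_v(g)$. Together with
\eqref{e:transl}, this shows that $B_\mu\in\cM$. Using \eqref{e:transl} once
more,
\[
\sum_{v\in\cF}\sum_{g\in\Lambda^{-1}}\chi_\lambda(A_{g\Lambda})(v,v)
=\sum_{v\in\cF}\sum_{h\in\Lambda}\chi_\lambda(A_\Lambda)(hv,hv)
=E_\Lambda(\lambda),
\]
and hence
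\begin{equation}\label{e:trB}
\tau(\chi_\lambda(B_\mu))=E_\Lambda(\lambda)+a(k-N)\chi_\lambda(\mu).
\end{equation}

Call $(v,i)$ \emph{good} if $i=c_v(g)$ for some $g\in I(v)$, and every
neighbour $u$ of $v$ satisfies $g\in I(u)$ and $c_u(g)=i$. For a good pair,
(A2) gives
\[
(A\otimes1)\delta_{(v,i)}=\sum_uA(u,v)\delta_{(u,i)}
=V_gA_{g\Lambda}\delta_v=B_\mu\delta_{(v,i)}.
\]
Thus $(A\otimes1-B_\mu)(1-P)=0$, where $P\in\cM$ projects onto the span of
the pairs that are not good. By Lemma \ref{l:colour},
\[
\tau(P)\le a(k-N)+\Big(1+2\log\frac k{k-N+1}\Big)
\sum_{\eo(e)\in\cF}\#\big(I(\eo(e))\setminus I(\et(e))\big).
\]
An element $g$ lies in $I(\eo(e))\setminus I(\et(e))$ exactly when the edge
$g^{-1}e$ starts in $X_\Lambda$ and ends outside it. Each such edge arises
from exactly one pair $(e,g)$, so the last sum equals $b$. If $b=0$, then
$\tau(P)=0$. Otherwise $a(k-N)\le b$ and
\[
\frac k{k-N+1}=1+\frac{N-1}{k-N+1}\le1+\frac{aN}b,
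\]
so that $\tau(P)\le2b\big(1+\log(1+1/\beta(\Lambda))\big)$.

Finally we apply Lemma \ref{l:rank} to \eqref{e:trA} and \eqref{e:trB}.
Taking $\mu>\lambda$ gives
\[
E_\Lambda(\lambda)\ge kF(\lambda)-\tau(P)\ge NF(\lambda)-\tau(P).
\]
Taking $\mu=\lambda$ and using $F\le a$ gives
\[
E_\Lambda(\lambda)\le kF(\lambda)-a(k-N)+\tau(P)\le NF(\lambda)+\tau(P).
\qedhere
\]
\end{proof}

\section{Determining the signatures of a recursive network}\label{s:network}

We regard a real symmetric matrix as a weighted graph, whose vertices are the
indices and whose edges are the nonzero off-diagonal entries. For such a
matrix $M$, let $\nu(M)$ be the number of positive eigenvalues minus the
number of non-positive ones. This is the signature if $M$ is invertible. We
use two facts from linear algebra.

First, deleting one vertex changes $\nu$ by exactly $1$, by Cauchy
interlacing. Second, suppose that
$M=\left(\begin{smallmatrix}M_0&B\\B^*&M_1\end{smallmatrix}\right)$ with
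$M_0$ invertible. Then $M$ is congruent to the direct sum of $M_0$ and the
Schur complement $M'=M_1-B^*M_0^{-1}B$, so that
$\nu(M)=\nu(M_0)+\nu(M')$. If $M'$ is invertible then so is $M$, and the
lower right block of $M^{-1}$ is $(M')^{-1}$. We say that $M'$ is obtained by
\emph{eliminating} the vertices of $M_0$.

\subsection{The network}
Let $\epsilon=1/12$ and $C_k=\{0,1\}^k$, with bits added modulo $2$. Thus
$C_0$ is a point and $C_k=C_{k-1}\times\{0,1\}$. Define operators $A_k$ on
$\bbC^{C_k}$ by $A_0=1$ and, for $k\ge1$,
\[
A_k\delta_{(w',\alpha)}=\delta_{(w',\alpha)}+2\delta_{(w',\alpha+1)}.
\]
We construct matrices $W_k$ recursively. Every vertex of $W_k$ will have a
\emph{position}, which is a subset of $C_k$.

The matrix $W_k$ has \emph{top vertices} $\vo_w,\vp_w,\vr_w,\vs_w$ for
$w\in C_k$. Its block on the vertices $\vo_w$ is $A_k$, its block on the
$\vr_w$ is $-A_k$, and its blocks on the $\vp_w$ and on the $\vs_w$ are zero.
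An edge of weight $1$ joins $\vr_w$ to $\vs_w$. The position of $\vo_w$ is
$\emptyset$, and that of $\vr_w$ and $\vs_w$ is $C_k$.

For $k=0$ we add edges of weight $1$ from $\vp$ to $\vo$ and to $\vr$, and
give $\vp$ the position $C_0$.

For $k\ge1$ we add four copies $W^{\alpha,u}$ of $W_{k-1}$, where
$\alpha,u\in\{0,1\}$. For each $w=(w',\alpha)$ we attach them by four edges,
with the weights shown:
\[
\vo_w\ \overset{\epsilon}{\text{---}}\ \vo^{\alpha,0}_{w'},\qquad
\vs^{\alpha,0}_{w'}\ \overset{1/\epsilon}{\text{---}}\ \vp_w,\qquad
\vp_w\ \overset{\epsilon}{\text{---}}\ \vo^{\alpha,1}_{w'},\qquad
\vs^{\alpha,1}_{w'}\ \overset{1/\epsilon}{\text{---}}\ \vr_w.
\]
The position of $\vp_{(w',\alpha)}$ is $C_{k-1}\times\{\alpha\}$. A vertex
with position $\pi$ in $W_{k-1}$ receives the position
\begin{equation}\label{e:pos}
\pi\times\{\alpha\}\ \text{ in }W^{\alpha,0},\qquad
(C_{k-1}\times\{\alpha\})\cup(\pi\times\{\alpha+1\})\ \text{ in }W^{\alpha,1}.
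\end{equation}

The vertices of $W_k$ are partitioned into $2^k$ paths, which we call
\emph{wires}. The wire of $W_0$ is $\vo,\vp,\vr,\vs$. The wire
$w=(w',\alpha)$ of $W_k$ runs through $\vo_w$, the wire $w'$ of
$W^{\alpha,0}$, $\vp_w$, the wire $w'$ of $W^{\alpha,1}$, $\vr_w$ and
$\vs_w$. Along a wire the position increases from $\emptyset$ to $C_k$, by at
most one element at each step. Every edge not on a wire joins two vertices
with the same position.

\begin{lemma}\label{l:transparent}
The matrix $W_k$ is invertible and $\nu(W_k)=0$. The $\vo\vo$ and $\vs\vs$
blocks of $W_k^{-1}$ vanish, and its $\vo\vs$ block is $-1$.
\end{lemma}

\begin{proof}
Suppose that $k\ge1$ and that the lemma holds for $W_{k-1}$. Eliminating
$W^{\alpha,0}$ creates an edge of weight $-\epsilon(-1)\epsilon^{-1}=1$ from
$\vo_w$ to $\vp_w$ for each $w=(w',\alpha)$, and changes nothing else.
Likewise, eliminating $W^{\alpha,1}$ creates edges of weight $1$ from $\vp_w$
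to $\vr_w$. What remains is
\[
\begin{pmatrix}A_k&1&0&0\\1&0&1&0\\0&1&-A_k&1\\0&0&1&0\end{pmatrix},
\quad\text{with inverse}\quad
\begin{pmatrix}0&1&0&-1\\1&-A_k&0&A_k\\0&0&0&1\\-1&A_k&1&0\end{pmatrix}.
\]
For $k=0$ the matrix on the left is $W_0$ itself. Its signature is zero,
because the $\vp_w$ and $\vs_w$ span an isotropic subspace of half the
dimension.
\end{proof}

\subsection{Cutting the network}
For a family $\cB$ of subsets of $C_k$, let $W_k[\cB]$ be the principal
submatrix on the vertices whose positions lie in $\cB$. Call $\cB$
\emph{convex} if $\pi\subset\pi'\subset\pi''$ and $\pi,\pi''\in\cB$ imply
$\pi'\in\cB$.

\begin{proposition}\label{p:cuts}
Let $n=2^k$, $c\in C_k$ and $0\le\ell<n$.
\begin{enumerate}
\item[(i)] If $\cB=\{\pi:c\notin\pi\}$, then $\nu(W_k[\cB])=(k/2+1)n$.
\item[(ii)] If $\cB=\{\pi:\#\pi\le\ell\}$, then $\nu(W_k[\cB])=n$.
\item[(iii)] If $\cB=\{\pi:\#\pi>\ell\}$, then $|\nu(W_k[\cB])|\le3n$.
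\item[(iv)] If $\cB$ is convex, then $|\nu(W_k[\cB])|\le8(k+1)n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (i) and (ii) by induction on $k$, together with the assertion that
$W_k[\cB]$ is invertible and that the $\vo\vo$ block of its inverse has norm
at most $12$. For $k=0$ the matrix is $(1)$.

Let $k\ge1$. The vertices $\vo_w$ are all present in $W_k[\cB]$, and the
$\vr_w$ and $\vs_w$ are all absent. By \eqref{e:pos}, one of the following
holds for each $\alpha$.
\begin{enumerate}
\item[(a)] The $\vp_{(w',\alpha)}$ and $W^{\alpha,1}$ are absent, and
$W^{\alpha,0}$ is cut by a family of the same kind as $\cB$.
\item[(b)] The $\vp_{(w',\alpha)}$ and all of $W^{\alpha,0}$ are present, and
$W^{\alpha,1}$ is cut by a family of the same kind as $\cB$.
\end{enumerate}
In (i), alternative (a) holds when $\alpha$ is the last bit of $c$, and (b)
holds for the other $\alpha$. In (ii), (a) holds for both $\alpha$ if
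$\ell<n/2$, and (b) holds for both if $\ell\ge n/2$.

Eliminate all the vertices other than the top vertices. As in Lemma
\ref{l:transparent}, an uncut copy contributes $0$ to $\nu$ and leaves edges
of weight $1$. Each of the two cut copies is attached only through its
$\vo$-vertices, by edges of weight $\epsilon$. By induction, eliminating it
adds a matrix of norm at most $12\epsilon^2=1/12$, and these two matrices are
supported on disjoint sets of vertices. The Schur complement is therefore
within $1/12$ in norm of the direct sum of $n/2$ copies of a matrix $M$. In
case (i), up to the order of the indices,
\[
M=\begin{pmatrix}1&2&1\\2&1&0\\1&0&0\end{pmatrix},\qquad
M^{-1}=\begin{pmatrix}0&0&1\\0&1&-2\\1&-2&3\end{pmatrix}.
\]
This $M$ has determinant $-1$ and positive trace, so $\nu(M)=1$. In case (ii),
\[
M=A_1=\begin{pmatrix}1&2\\2&1\end{pmatrix}\qquad\text{or}\qquad
M=\begin{pmatrix}A_1&1\\1&0\end{pmatrix},\quad
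M^{-1}=\begin{pmatrix}0&1\\1&-A_1\end{pmatrix},
\]
and $\nu(M)=0$ for both. In all cases $\|M^{-1}\|\le6$, as one sees from the
absolute row sums. The Schur complement thus has signature $\frac n2\nu(M)$,
and its eigenvalues have modulus at least $\frac16-\frac1{12}=\frac1{12}$.
This proves the assertion about the inverse. The signatures satisfy
$\nu_k=2\nu_{k-1}+2^{k-1}$ in case (i) and $\nu_k=2\nu_{k-1}$ in case (ii),
with $\nu_0=1$. Both formulas follow.

For (iii), delete from each wire the first vertex whose position has more
than $\ell$ elements. This splits $W_k$ into the direct sum of the matrix in
(ii) and the matrix $W_k[\cB]$ with $n$ vertices deleted. Since $\nu(W_k)=0$,
we get $|n+\nu(W_k[\cB])|\le2n$.

For (iv), a \emph{subnetwork of order $i$} will mean one of the copies of
$W_i$ arising in the recursion, $0\le i\le k$. Call it \emph{complete} if all
its vertices have positions in $\cB$. The edges leaving a subnetwork end at
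top vertices of its parent, so the maximal complete subnetworks are disjoint
and no edge joins two of them. By Lemma \ref{l:transparent} we can eliminate
them all without changing $\nu$. It suffices to count the remaining vertices,
each of which is a top vertex of an incomplete subnetwork.

Fix a wire and an order $i$. The vertices of the wire with positions in $\cB$
form an interval, by convexity. The subnetworks of order $i$ meet the wire in
disjoint segments. If such a segment is contained in the interval, then its
subnetwork is complete, because all positions in the subnetwork lie between
those of the two ends of the segment. At most two segments meet the interval
without being contained in it, and each contains four top vertices of its
subnetwork. So at most $8(k+1)n$ vertices remain.
\end{proof}

\subsection{Summing over a simplex}
Let $n=2^K$, and let $\mathcal Y$ be a set of $q\ge2$ elements containing a
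subset identified with $C_K$. Put $L=(100n-1)q$ and
\begin{equation}\label{e:simplex}
\Sigma=\{f\in\bbZ^{\mathcal Y}:f\ge0,\ |f|\le L\},\qquad
|f|=\sum_yf(y).
\end{equation}
Write $D(\ell,m)=\binom{\ell+m}m$, so that $\#\Sigma=D(L,q)$. With
$\rho=q/(L+q)=1/(100n)$ we have
\begin{equation}\label{e:binom}
D(L,q-1)=\rho\,\#\Sigma,\qquad D(L,q-2)\le\rho^2\,\#\Sigma.
\end{equation}
In particular each of the conditions $f(y)=0$ and $|f|=L$ holds for a
proportion $\rho$ of $\Sigma$. For $f\in\bbZ^{\mathcal Y}$, let
$\cB_f=\{\pi\subset C_K:f-1_\pi\in\Sigma\}$.

\begin{lemma}\label{l:simplex}
If $K\ge50$, then
\[
\frac{Kn}{400}\,\#\Sigma\ \le\sum_{f\in\bbZ^{\mathcal Y}}\nu(W_K[\cB_f])
\ \le\ Kn\,\#\Sigma.
\]
\end{lemma}

\begin{proof}
The family $\cB_f$ is empty unless $f\ge0$ and $|f|\le L+n$. For such $f$ put
$O_f=\{c\in C_K:f(c)=0\}$. Then
\[
\cB_f=\{\pi:\pi\cap O_f=\emptyset,\ \#\pi\ge|f|-L\},
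\]
which is convex. Write $\theta=n\rho=1/100$. There are five cases, and in
each we count using \eqref{e:binom}.

If $|f|\le L$ and $O_f=\emptyset$, the whole network is present and $\nu=0$.

If $|f|\le L$ and $\#O_f=1$, then $\nu=(K/2+1)n$ by Proposition
\ref{p:cuts}(i). The number of these $f$ lies between
$(\theta-\theta^2)\#\Sigma$ and $\theta\#\Sigma$.

If $|f|\le L$ and $\#O_f\ge2$, then $|\nu|\le8(K+1)n$. There are at most
$\frac12\theta^2\#\Sigma$ such $f$.

If $|f|>L$ and $O_f=\emptyset$, then $|\nu|\le3n$ by Proposition
\ref{p:cuts}(iii). Here $f-1_{C_K}$ is non-negative with sum in $(L-n,L]$, so
there are at most $nD(L,q-1)=\theta\#\Sigma$ such $f$.

If $|f|>L$ and $O_f\ne\emptyset$, then $|\nu|\le8(K+1)n$. Choosing $|f|$ and
an element of $O_f$, we see that the number of these $f$ is at most
\[
n^2D(L+n,q-2)\le n^2(1+q/L)^nD(L,q-2)\le2\theta^2\#\Sigma.
\]

The sum is therefore at least $n\,\#\Sigma$ times
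\[
(K/2+1)(\theta-\theta^2)-20(K+1)\theta^2-3\theta=0.00295K-0.0221\ge K/400.
\]
It is at most $n\,\#\Sigma$ times
$(K/2+1)\theta+20(K+1)\theta^2+3\theta\le K$.
\end{proof}

\section{Proof of the optimality theorem}\label{s:group}

We first construct an invariant matrix with rational entries whose
restrictions contain the networks $W_K$, and then convert it into a graph
Laplacian.

\subsection{The group and the operator}
Let $Y=\bigoplus_{j\in\bbZ}\bbZ/2$, with basis $e_j$ and pairing
$\langle x,z\rangle=\sum_jx_jz_j\in\bbZ/2$. Let $G$ be the set of tuples
$(f,y,x,z,\iota)$, where $f:Y\to\bbZ$ is finitely supported, $y,x,z\in Y$ and
$\iota\in\bbZ/2$. Multiply them by the rule
\begin{multline*}
(f,y,x,z,\iota)(f',y',x',z',\iota')\\
=\big(f+f'(\,\cdot+y),\ y+y',\ x+x',\ z+z',\
\iota+\iota'+\langle x,z'\rangle\big).
\end{multline*}
Thus $G$ is the direct product of $\bbZ\wr Y$ and a Heisenberg group. The
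shift $e_j\mapsto e_{j+1}$ of $Y$ induces an automorphism of $G$, and we let
$\Gamma=G\rtimes\bbZ$. This group is solvable. We write its elements as
$(f,y,x,z,\iota,j)$. It is generated by six elements, whose actions by right
multiplication are
\begin{align*}
S&:\ j\mapsto j+1, & U&:\ f\mapsto f-\delta_y,\\
\Xi&:\ y\mapsto y+e_j, & V&:\ x\mapsto x+e_j,\\
Z&:\ (z,\iota)\mapsto(z+e_j,\iota+x_j), & J&:\ \iota\mapsto\iota+1,
\end{align*}
the other coordinates being unchanged in each case. The same letters will
denote the corresponding permutation operators on $l^2(\Gamma)$, which
commute with left translations. The operators $\Xi,V,Z,J$ are involutions,
$J$ commutes with all six, and $\Xi$ commutes with $Z$. Put
\begin{gather*}
\Pi_0=\tfrac12(1+Z),\qquad \Pi_1=\tfrac12(1-Z),\qquad A=1+2\,\Xi\Pi_1,\\
D_0=S^{-1}V\Xi\Pi_1,\qquad D_1=S^{-1}\Pi_1.
\end{gather*}
On $l^2(\Gamma\times\{\vo,\vp,\vr,\vs\})$, with the four types in this order,
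define
\begin{gather*}
H=\begin{pmatrix}
\epsilon D_0&\epsilon D_1&0&0\\
U\Pi_0&0&0&0\\
0&\Pi_0&0&0\\
0&\epsilon^{-1}D_0&1+\epsilon^{-1}D_1&0
\end{pmatrix},\\
Q=\frac{1-J}2\big(H+H^*+\diag(A,0,-A,0)\big).
\end{gather*}
Then $Q$ is symmetric and $\Gamma$-invariant, its entries are rational, and
each row has finitely many nonzero entries. For finite $\Lambda\subset\Gamma$
let $Q_\Lambda$ be its compression to
$\Lambda\times\{\vo,\vp,\vr,\vs\}$, and let $e(\Lambda)$ be the number of
non-positive eigenvalues of $Q_\Lambda$.

Given $K$, put $n=2^K$ and $R=Kn$. Let $\mathcal Y\subset Y$ be the span of
$e_1,\dots,e_R$, so that $q=2^R$, and define $\Sigma$ by \eqref{e:simplex},
extending its elements by zero to $Y$. Let
\[
\Lambda(K)=\{(f,y,x,z,\iota,j):f\in\Sigma,\ y,x,z\in\mathcal Y,\
\iota\in\bbZ/2,\ 1\le j\le R\}.
\]
This set has $2R\,2^{3R}\#\Sigma$ elements. It is preserved by $\Xi,V,Z$ and
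$J$. The proportion of it that is moved outside is $1/R$ for $S^{\pm1}$, and
$\rho$ for $U^{\pm1}$. Hence for $\gamma\in\Gamma$ of word length $|\gamma|$,
\begin{equation}\label{e:folner}
\#\{g\in\Lambda(K):g\gamma\notin\Lambda(K)\}\le\frac{|\gamma|}n\,\#\Lambda(K).
\end{equation}

\begin{proposition}\label{p:Q}
For all sufficiently large $K$,
\[
\frac K{4000\,n}\ \le\ 3-\frac{e(\Lambda(K))}{\#\Lambda(K)}\ \le\ \frac K{2n}.
\]
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(K)$. The two eigenspaces of $J$ reduce $Q_\Lambda$,
and each has dimension $2\#\Lambda$. On the $+1$ eigenspace $Q_\Lambda$
vanishes. If $Q^-$ is its restriction to the $-1$ eigenspace, then
\begin{equation}\label{e:eQ}
e(\Lambda)=3\#\Lambda-\tfrac12\nu(Q^-).
\end{equation}

\emph{Step 1: Fourier transform.}
For $\vartheta,w,t\in\mathcal Y$ consider the unit vectors
\[
[f,w,t,j]_\vartheta=2^{-(R+1)/2}\sum_{z\in\mathcal Y,\ \iota\in\bbZ/2}
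(-1)^{\iota+\langle\vartheta,z\rangle}\,
\delta_{(f,\,w+t,\,t+\vartheta,\,z,\,\iota,\,j)}.
\]
Those with $f\in\Sigma$ and $1\le j\le R$ form an orthonormal basis of the
$-1$ eigenspace of $J$ in $l^2(\Lambda)$. On this basis $Z$ acts as
multiplication by $(-1)^{t_j}$, so $\Pi_u$ projects onto the vectors with
$t_j=u$. Further, $\Xi$ adds $e_j$ to $w$, $V\Xi$ adds $e_j$ to $t$, $U$
subtracts $\delta_{w+t}$ from $f$, and $S^{-1}$ lowers $j$. None of these
changes $\vartheta$.

It follows that $Q^-$ is the direct sum of $2^R$ copies of the restriction to
$f\in\Sigma$ of the following weighted graph $\widehat Q$. Its vertices are
$(f,w,t,j,\text{type})$, where $f\in\bbZ^{\mathcal Y}$, $w,t\in\mathcal Y$
and $1\le j\le R$. The diagonal entries are $1,0,-1,0$ for the four types. In
the following list of edges, only the coordinates that change are shown.
\begin{itemize}
\item $\vr$ is joined to $\vs$ with weight $1$.
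\item If $t_j=0$, then $\vo$ is joined to $(f-\delta_{w+t},\vp)$ and $\vp$ is
joined to $\vr$, both with weight $1$.
\item If $t_j=1$, then $\vo$ is joined to $(w+e_j,\vo)$ with weight $2$, and
$\vr$ is joined to $(w+e_j,\vr)$ with weight $-2$.
\item If $t_j=1$ and $j\ge2$, then $\vo$ is joined to $(t+e_j,j-1,\vo)$ and
$\vp$ is joined to $(j-1,\vo)$, both with weight $\epsilon$. Also $\vp$ is
joined to $(t+e_j,j-1,\vs)$ and $\vr$ is joined to $(j-1,\vs)$, both with
weight $1/\epsilon$.
\end{itemize}

\emph{Step 2: locating the networks.}
Say that a vertex has \emph{order} $i\ge0$ and \emph{base} $h=j-i\ge1$ if
$t_h=0$ and $t_{h+1}=\dots=t_j=1$. A \emph{frame of order $k$} consists of
\begin{itemize}
\item an integer $h$ with $1\le h\le R-k$;
\item an element $t\in\mathcal Y$ with $t_h=0$ and
$t_{h+1}=\dots=t_{h+k}=1$;
\item a choice of the coordinates of $w\in\mathcal Y$ outside the window
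$\{h+1,\dots,h+k\}$.
\end{itemize}
Given a frame, we identify $C_k$ with the set of $y\in\mathcal Y$ that agree
with $w+t$ outside the window, by reading the coordinates of $y$ in the
window.

We claim that a frame and a point $f\in\bbZ^{\mathcal Y}$ determine an
induced copy of $W_k$ in $\widehat Q$, in which every vertex of position
$\pi$ has first coordinate $f-1_\pi$. Its top vertices have $j=h+k$ and the
given $t$, and they are indexed by the coordinates of $w$ in the window. For
$k=0$ the claim is given by the first two kinds of edge. For $k\ge1$, take as
$W^{\alpha,u}$ the copy of $W_{k-1}$ determined by the frame with the same
$h$, with $t_{h+k}$ replaced by $u$ and with $w_{h+k}=\alpha$, and by the
point $f-u1_{C_{k-1}\times\{\alpha\}}$. This smaller frame identifies
$C_{k-1}$ with $C_{k-1}\times\{\alpha+u\}\subset C_k$, in agreement with
\eqref{e:pos}. The first, third and fourth kinds of edge supply exactly the
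remaining edges in the definition of $W_k$. This proves the claim.

The only edges leaving this copy of $W_k$ are of the fourth kind, and join
its top vertices to vertices of order $k+1$. Moreover, the vertices of the
copy correspond bijectively to the choices of an order $i\le k$, the bits
$t_{h+i+1},\dots,t_{h+k}$, the coordinates of $w$ in the window, and a type.

Now take $k=K$, and call a vertex \emph{regular} if it has order at most $K$
and base at most $R-K$. A regular vertex determines its frame and its
position $\pi$, and hence the point $f$. So the subgraph of $\widehat Q$ on
the regular vertices is a direct sum of copies of $W_K$, one for each frame
of order $K$ and each $f\in\bbZ^{\mathcal Y}$. Restricting the first
coordinate to $\Sigma$ replaces the copy at $f$ by $W_K[\cB_f]$.

\emph{Step 3: counting.}
There are $(R-K)2^{R-K-1}2^{R-K}$ frames of order $K$. Including the $2^R$
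values of $\vartheta$, their number is
\[
\frac{(R-K)2^{3R}}{2n^2}=\Big(1-\frac1n\Big)\frac{\#\Lambda}{4n^2\,\#\Sigma}.
\]
By Lemma \ref{l:simplex}, the value of $\nu$ on the regular part of $Q^-$
lies between $(1-\frac1n)K\#\Lambda/(1600n)$ and $K\#\Lambda/(4n)$.

A vertex with $K<j\le R-K$ is regular unless $t_{j-K}=\dots=t_j=1$. So $Q^-$
has at most $2\#\Lambda\,(2K/R+2^{-K-1})=5\#\Lambda/n$ vertices that are not
regular, and deleting them changes $\nu$ by at most this amount. For large
$K$ we conclude that
\[
\frac{K\#\Lambda}{2000\,n}\le\nu(Q^-)\le\frac{K\#\Lambda}n,
\]
and the proposition follows from \eqref{e:eQ}.
\end{proof}

\subsection{Passing to a graph Laplacian}

\begin{lemma}\label{l:graph}
There is a connected simple graph $X$ with a free action of $\Gamma$ and a
finite fundamental domain, and there is a constant $\kappa$, such that the
ordinary Laplacian $\Delta$ of $X$ satisfies
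\[
E_\Lambda(2)=e(\Lambda)+\kappa\,\#\Lambda
\]
for all finite nonempty $\Lambda\subset\Gamma$.
\end{lemma}

\begin{proof}
Multiplying $Q$ by a positive integer, we may assume that its entries are
even integers. Call the elements of $\Gamma\times\{\vo,\vp,\vr,\vs\}$
\emph{main vertices}. We attach paths and trees to them, and eliminate the
new vertices from $\Delta-2$.

Consider a path between distinct main vertices $v$ and $v'$. On its interior
vertices, $\Delta-2$ is minus the adjacency matrix of a path. If there are
two or four interior vertices, this block is invertible. Its inverse has zero
diagonal, and the entry of the inverse at the two ends is $-1$ or $1$
respectively. Eliminating the interior therefore adds $1$ or $-1$
respectively to the entries $(v,v')$ and $(v',v)$, and changes nothing else.

For each ordered pair $(v,v')$ of distinct main vertices, attach
$|Q(v,v')|/2$ paths from $v$ to $v'$, with two interior vertices if
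$Q(v,v')>0$ and four if $Q(v,v')<0$. Next choose finitely many
$\Gamma$-orbits of ordered pairs which connect the set of main vertices, and
attach one path of each length to every such pair. After elimination, the
off-diagonal entries are those of $Q$. The valence of each main vertex is
even, so its diagonal entry is even too.

A leaf attached to $v$ has diagonal entry $-1$ in $\Delta-2$. It raises the
valence of $v$ by $1$, and its elimination adds a further $1$, so its total
effect on the entry $(v,v)$ is $+2$. Now take a complete binary tree with
seven vertices, and join its root to $v$. Eliminating from the leaves
inwards, the pivots are $-1$, then $1+2=3$, then $1-\frac23=\frac13$. The
total effect on the entry $(v,v)$ is $1-3=-2$. By attaching leaves or such
trees, $\Gamma$-invariantly, we make the diagonal entries equal to those of
$Q$.

This defines $X$. The action is free, because each new vertex belongs to a
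path or tree labelled by its initial main vertex. Let $\cF$ consist of the
four main vertices over the identity, together with the new vertices of the
paths and trees that start at them. In the Dirichlet restriction to
$X_\Lambda$, a path whose final vertex is absent contributes nothing on
elimination, since the inverse of its block has zero diagonal. Hence
eliminating the new vertices from $\Delta_\Lambda-2$ leaves exactly
$Q_\Lambda$. The lemma follows, with $\kappa$ the number of negative
eigenvalues of the block of $\Delta-2$ on the new vertices of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $X$ be the graph of Lemma \ref{l:graph}. It is connected and infinite,
and has finitely many orbits of edges. By \eqref{e:folner} there is thus a
constant $C\ge1$ with $0<\beta(\Lambda(K))\le C/n$, where $n=2^K$. Theorem
\ref{t:upper} gives $F_{\Lambda(K)}(2)\to F(2)$. By Proposition \ref{p:Q} and
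Lemma \ref{l:graph}, it follows that $F(2)=3+\kappa$, and that for large $K$,
\[
F(2)-F_{\Lambda(K)}(2)\ge\frac K{4000\,n}.
\]
By \eqref{e:DN}, the same holds for Neumann boundary conditions with $8000$
in place of $4000$, once $K$ is large enough. The function
$\beta\log(1/\beta)$ is increasing near $0$, so for large $K$ its value at
$\beta(\Lambda(K))$ is at most $CK/n$. This proves the required inequality
for the sets $\Lambda(K)$, with $c=1/(8000C)$.

It remains to turn these sets into an exhaustion. By \eqref{e:folner} they
form a F\o{}lner sequence. Moreover, given a finite $\Phi\subset\Gamma$, for
all large $K$ there is $g\in\Lambda(K)$ with $g\Phi\subset\Lambda(K)$, that
is, $\Phi\subset g^{-1}\Lambda(K)$. So we can choose inductively
$K_m\to\infty$ and $g_m\in\Gamma$ such that the sets
$\Lambda_m=g_m^{-1}\Lambda(K_m)$ increase to $\Gamma$. Left translation
changes neither $F_\Lambda$ nor $\beta(\Lambda)$, and preserves the
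F\o{}lner property.
\end{proof}

\section{Traces and Fuglede-Kadison determinants}

We return to an arbitrary $\Gamma$, $X$ and $\sigma$. Let $\eta(\Lambda)$
denote the right hand side of \eqref{e:upper}, and let
$\Delta_\sigma^\Lambda$ be the Dirichlet or Neumann restriction of the DML.
If $d$ is the largest valence in $X$, then the spectra of $\Delta_\sigma$ and
$\Delta_\sigma^\Lambda$ lie in $[0,2d]$.

\begin{corollary}[Trace estimate]\label{c:trace}
If $\varphi$ is a continuous function on $[0,2d]$ with finite total variation
$\Var\varphi$, then
\[
\Big|\frac1{\#\Lambda}\Tr\varphi(\Delta_\sigma^\Lambda)
-\Tr_{\Gamma,\sigma}\varphi(\Delta_\sigma)\Big|\le\eta(\Lambda)\Var\varphi.
\]
\end{corollary}

\begin{proof}
The measures $dF_\Lambda$ and $dF$ both have mass $a$. Integration by parts
therefore expresses the difference as $-\int_0^{2d}(F_\Lambda-F)\,d\varphi$,
and Theorem \ref{t:upper} applies.
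\end{proof}

The Fuglede-Kadison determinant of $\Delta_\sigma-z$ is given by
$\log\det_{\Gamma,\sigma}(\Delta_\sigma-z)=\int\log|\lambda-z|\,dF(\lambda)$.

\begin{corollary}[Determinant estimate]
For $z\in\bbC\setminus[0,2d]$,
\begin{multline*}
\Big|\frac1{\#\Lambda}\log\big|\det(\Delta_\sigma^\Lambda-z)\big|
-\log{\det}_{\Gamma,\sigma}(\Delta_\sigma-z)\Big|\\
\le2\eta(\Lambda)\log\Big(1+\frac{2d}{\dist(z,[0,2d])}\Big).
\end{multline*}
\end{corollary}

\begin{proof}
The function $\log|\lambda-z|$ has at most two intervals of monotonicity in
$[0,2d]$, and on each it varies by at most $\log(1+2d/\dist(z,[0,2d]))$.
Apply Corollary \ref{c:trace}.
\end{proof}

\end{document}
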